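\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[top=35truemm,bottom=35truemm,left=30truemm,right=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\lf}{^{\leftarrow}}
\newcommand{\rt}{^{\rightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Langlands data of local $A$-packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

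\begin{document}
\maketitle

\begin{abstract}
We describe the local $A$-packets of $p$-adic symplectic groups and split odd special orthogonal groups in closed form.
For an $A$-parameter $\psi$ of good parity, an irreducible representation $\pi$ lies in $\Pi_\psi$
if and only if its Langlands data satisfy an explicit system of inequalities,
and the character attached to $\pi$ is given by an explicit formula.
We also identify the representation attached to any extended multi-segment.
Finally, we obtain a direct criterion for a representation of good parity to be of Arthur type, or equivalently, to be unitary.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $F$ be a non-archimedean local field of characteristic zero,
and let $G_n$ be either $\Sp_{2n}(F)$ or the split group $\SO_{2n+1}(F)$.
For every $A$-parameter
\[
\psi \colon W_F \times \SL_2(\C) \times \SL_2(\C) \rightarrow \widehat{G}_n,
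\]
Arthur \cite{Ar} defined a finite packet $\Pi_\psi$ of irreducible unitary representations of $G_n$,
and a character $\pair{\cdot,\pi}_\psi$ of the component group of $\psi$ for each $\pi \in \Pi_\psi$.
His definition is by endoscopic character identities, and it does not say which representations occur.
M{\oe}glin constructed the packets and proved that they are multiplicity-free (see \cite{M2}).
She also reduced their study, by an irreducible parabolic induction, to parameters of \emph{good parity}.
These are the sums of irreducible representations $\rho \boxtimes S_a \boxtimes S_b$ which are self-dual of the same type as $\psi$.
\vskip 10pt

Atobe \cite{At1} recast this construction.
He showed that $\Pi_\psi$ consists of the nonzero members of a family of representations $\pi(\EE)$,
indexed by \emph{extended multi-segments} and defined by iterated derivatives.
This leaves two problems: to decide when $\pi(\EE) \neq 0$ (Problem A),
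and to identify $\pi(\EE)$ in the Langlands classification (Problem B).
For the first, building on Xu \cite{X2}, he gave a criterion which runs through all admissible orders on $\EE$.
For the second he gave an algorithm.
\vskip 10pt

Much has been added since.
Atobe \cite{At3} and Hazeltine--Liu--Lo \cite{HLL1} found operators connecting all $\EE$ with a given $\pi(\EE)$,
and algorithms deciding whether a representation is of Arthur type.
Algorithms which avoid derivatives are given in \cite{HJLLZ}, and are extended to even orthogonal groups in \cite{HLL2}.
The non-vanishing criterion has been rewritten as a system of linear inequalities \cite{Hu, BS}.
Atobe--M{\'i}nguez \cite{AM} proved that a representation of good parity is unitary exactly when it is of Arthur type.
For a geometric description of the packets, see \cite{CHL}.

The combinatorial determinations of Langlands data in these works are recursive:
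they pass through a chain of auxiliary representations or extended multi-segments.
Hazeltine--Liu--Lo--Zhang \cite[Question 1.1]{HLLZ} asked for a characterization of the $L$-parameters which occur in $\Pi_\psi$.
They proved a necessary condition, the closure ordering conjecture, and expected the complete answer to be hard.
In this paper we give the complete answer, including the characters.
\vskip 10pt

For a self-dual irreducible representation $\rho$ of $W_F$, let $\kappa = \kappa_\rho \in \{0,1\}$ be such that
$\rho \boxtimes S_a \boxtimes S_b$ is of good parity if and only if $a+b \equiv \kappa \bmod 2$.
Let $\pi = \pi(\phi,\ep)$ be the irreducible representation with $L$-parameter $\phi$ and character $\ep$.
It is \emph{of good parity} if every irreducible summand of $\phi$ has the form
$\rho|\cdot|^{\pm(b-1)/2} \boxtimes S_a$ with $\rho$ self-dual, $a,b \geq 1$ and $a+b \equiv \kappa_\rho$.

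\begin{defi}\label{d.main}
Let $\psi$ and $\pi = \pi(\phi,\ep)$ be of good parity, and fix $\rho$.
\begin{enumerate}
\item
For $a,b \geq 1$ with $a+b \equiv \kappa$, let $r(a,b)$ be the multiplicity of $\rho \boxtimes S_a \boxtimes S_b$ in $\psi$,
let $m(a,b)$ be the multiplicity of $\rho|\cdot|^{(b-1)/2} \boxtimes S_a$ in $\phi$, and put
\[
\delta(a,b) = m(a,b) - m(a,b+2).
\]
\item
For $a \geq 1$, put $\ep(a) = \ep(\rho \boxtimes S_a)$ if $\rho \boxtimes S_a$ occurs in $\phi$, and $\ep(a) = 0$ otherwise.
Put $\ep(0) = 1$.
\item
For $a \geq 1$ and $c \geq 0$ with $a+c \not\equiv \kappa$, put
\begin{align*}
\omega(a,c) &=
\begin{cases}
1 & \text{if $c$ is even and $m(a,c+1)+m(a,1)$ is odd}, \\
1 & \text{if $c$ is odd and $(-1)^{m(a,c+1)}\ep(a-1)\ep(a+1) = -1$}, \\
0 & \text{otherwise},
\end{cases}
\\
\xi(a,c) &= \sum_{\substack{(a',b') \\ |a-a'| < b'-c < a+a'}} \bigl( r(a',b') - \delta(a',b') \bigr).
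\end{align*}
\end{enumerate}
\end{defi}

The following is our main theorem.

\begin{thm}\label{main1}
Let $\psi$ be an $A$-parameter of good parity for $G_n$, and let $\pi$ be an irreducible representation of $G_n$.
Then $\pi \in \Pi_\psi$ if and only if $\pi$ is of good parity and
\[
\max\{0, -\delta(a,c+1)\} \leq \xi(a,c) \leq \omega(a,c)
\]
for all $\rho$ and all $a \geq 1$, $c \geq 0$ with $a+c \not\equiv \kappa_\rho$.
In this case, for each summand $\rho \boxtimes S_a \boxtimes S_b$ of $\psi$,
\[
\pair{\rho \boxtimes S_a \boxtimes S_b, \pi}_\psi =
\begin{cases}
(-1)^{\sum_{c<b} \xi(a,c)} & \text{if $b$ is even}, \\
\ep(a)\,(-1)^{\sum_{c>b} \xi(a,c)} & \text{if $b$ is odd}.
\end{cases}
\]
\end{thm}

The function $\xi$ has a simple meaning.
For $\pi \in \Pi_\psi$, the representation $\Xi = \sum_{a,c \geq 1} \xi(a,c)\, S_a \boxtimes S_c$ of $\SL_2(\C) \times \SL_2(\C)$ satisfies
\begin{equation}\label{ring}
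\sum_{a,b} \bigl( \delta(a,b) - r(a,b) \bigr)\, S_a \boxtimes S_b
= (S_2 \boxtimes S_1 - S_1 \boxtimes S_2) \otimes \Xi
\end{equation}
(see Lemma \ref{wave}).
Thus the $L$-parameter of $\pi$ is determined by $\psi$ and one \emph{multiplicity-free} representation $\Xi$ for each $\rho$.
\vskip 10pt

The second theorem eliminates $\psi$.
Given $\pi$ of good parity and $\rho$, define integers $x(a,c)$, for $a \geq 1$ and $c \geq 0$ with $a+c \not\equiv \kappa$, by
\begin{equation}\label{greedy}
x(a,b-1) = \max\Bigl\{0,\; \max\{0,\, x(a-1,b)+x(a+1,b)-x(a,b+1)\} - \delta(a,b) \Bigr\},
\end{equation}
with $x(a,c) = 0$ for $a = 0$ and for $c \gg 0$.

\begin{thm}\label{main2}
For an irreducible representation $\pi$ of $G_n$ of good parity, the following are equivalent:
\begin{enumerate}
\item $\pi$ is of Arthur type;
\item $\pi$ is unitary;
\item $x(a,c) \leq \omega(a,c)$ for all $\rho$ and all $(a,c)$.
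\end{enumerate}
In this case, there is an $A$-parameter $\psi$ with $\pi \in \Pi_\psi$ and $\xi = x$,
and every $\psi$ with $\pi \in \Pi_\psi$ has $\xi \geq x$.
\end{thm}

The equivalence of (1) and (2) is \cite[Theorem 1.1]{AM}, and what we prove is the equivalence of (1) and (3).
The existence of an extremal parameter for $\pi$ was first established in \cite{HLL1}.
\vskip 10pt

Both theorems rest on a new interpretation of extended multi-segments.
Place each summand of $\psi$ at the point $(a,b)$ of a quadrant.
We show that the data in $\EE$ are the values at these points of a \emph{height function},
which changes by $\pm1$ along each edge of a square lattice and is branched at the points.
A height function is encoded by a \emph{diagram} $(X,s)$, which consists of a finite set $X$ of cells $(a,c)$ and a sequence $s$ of signs.
This gives the following answer to Problems A and B.

\begin{thm}[Theorem \ref{AB}]\label{main3}
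The representation $\pi(\EE)$ is nonzero if and only if, for each $\rho$, the $\rho$-part of $\EE$ comes from a diagram.
Among these diagrams, choose one with $\sum_{(a,c) \in X} c$ minimal.
Then $X$ is unique, and the Langlands data of $\pi(\EE)$ are given by the formulas \eqref{def.m} and \eqref{def.ep}.
\end{thm}

We use the results of \cite{At1, At2} listed in Theorem \ref{known}, and the coordinates $\mu_i$ of Bo\v{s}njak--Stadler \cite{BS}.
The induction in \S\ref{s.nonneg} alternates between undoing a union-intersection and removing a segment,
as do the algorithms of \cite{At1, HLLZ, HJLLZ}.
Height functions and their flips are standard tools for the six-vertex model.
We treat only the two families of groups above, and we make no claim about unitarity outside good parity.
\vskip 10pt

The plan is as follows.
In \S\ref{s.pre} we recall extended multi-segments and prove an embedding.
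Height functions are developed in \S\ref{s.height}, which is purely combinatorial.
Theorems \ref{main1} and \ref{main3} are proved in \S\ref{s.data}.
In \S\ref{s.app} we prove Theorem \ref{main2} and give some examples.
\vskip 10pt

\noindent
\textbf{Notation.}
We write $S_a$ for the $a$-dimensional irreducible representation of $\SL_2(\C)$.
Irreducible representations of $W_F$ are identified with supercuspidal representations of general linear groups,
and we abbreviate $\rho|\cdot|^x$ to $\rho_x$.
Normalized parabolic induction is denoted by $\times$ and $\rtimes$.
A Whittaker datum is fixed throughout.
Congruences are modulo $2$ unless stated otherwise.

\section{Preliminary}\label{s.pre}

\subsection{Langlands classification and derivatives}
Let $\Delta_\rho[x,y]$ be the unique irreducible subrepresentation of $\rho_x \times \rho_{x-1} \times \dots \times \rho_y$.
Its \emph{exponent} is $(x+y)/2$.
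Two such representations commute under $\times$ if their segments are not linked \cite{Z},
in particular if one segment contains the other.

Every irreducible representation $\pi$ of $G_n$ is the unique irreducible subrepresentation of a standard module
$\Delta_1 \times \dots \times \Delta_k \rtimes \pi_0$, where $\pi_0$ is tempered and the exponents are negative and weakly increasing.
The $\Delta_j$ and $\pi_0$ are the \emph{Langlands data} of $\pi$.
For $b \geq 2$, the number $m(a,b)$ counts the $\Delta_j$ equal to $\Delta_\rho[\frac{a-b}{2}, 1-\frac{a+b}{2}]$.
The number $m(a,1)$ is the multiplicity of $\rho \boxtimes S_a$ in the parameter of $\pi_0$.

The derivative $D_{\rho_x}(\pi)$ is the coefficient of $\rho_x$ in the semisimplified Jacquet module of $\pi$
along the relevant maximal parabolic subgroup.
We use the following standard facts.

\begin{description}
\item[(F1)]
Let $\sigma$ be irreducible, and let $\tau$ be a product of pairwise unlinked representations $\Delta_\rho[x,y]$ of negative exponent.
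Assume that no factor of $\tau$ is linked with a segment of smaller exponent in the Langlands data of $\sigma$.
Then $\tau \rtimes \sigma$ embeds in a standard module.
So it has a unique irreducible subrepresentation, whose Langlands data are those of $\sigma$ together with the factors of $\tau$.

\item[(F2)]
Let $\pi$ be irreducible and $D = D_{\rho_{x_k}} \circ \dots \circ D_{\rho_{x_1}}$.
If $D(\pi)$ is irreducible, then $\pi \hookrightarrow \rho_{x_1} \times \dots \times \rho_{x_k} \rtimes D(\pi)$.
Conversely, if $\pi \hookrightarrow \rho_{x_1} \times \dots \times \rho_{x_k} \rtimes \Sigma$,
then $D(\pi)$ contains the semisimplification of a nonzero subrepresentation of $\Sigma$.
Both statements follow from Frobenius reciprocity (see \cite[\S 5]{X1}).

\item[(F3)]
Let $\lambda_\pi(w) = \phi(w, \mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$ be the infinitesimal parameter of $\pi = \pi(\phi,\ep)$.
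If $\pi$ is a subquotient of $\rho_x \rtimes \sigma$ with $\sigma$ irreducible,
then $\lambda_\pi = \lambda_\sigma \oplus \rho_x \oplus \rho_x^\vee$ (see \cite{Mou}).
\end{description}

\subsection{Extended multi-segments}
An \emph{extended multi-segment} $\EE$ for $G_n$ consists of a finite ordered set $(I_\rho,\prec)$ of \emph{rows} for each $\rho$.
The row $i$ carries positive integers $(a_i,b_i)$, an integer $0 \leq l_i \leq b_i/2$, and a sign $\eta_i$, which is ignored if $2l_i = b_i$.
Its segment is $[A_i,B_i] = \{A_i, A_i-1, \dots, B_i\}$, where $A_i = \frac{a_i+b_i}{2}-1$ and $B_i = \frac{a_i-b_i}{2}$.
There are three requirements.
\begin{itemize}
\item
The sum $\psi_\EE = \bigoplus_\rho \bigoplus_i \rho \boxtimes S_{a_i} \boxtimes S_{b_i}$ is an $A$-parameter of good parity for $G_n$.
\item
The order is \emph{admissible}: if $i \prec k$, then $A_i \leq A_k$ or $B_i \leq B_k$. Equivalently,
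\begin{equation}\label{adm}
i \prec k \implies a_i - a_k \leq |b_i-b_k|.
\end{equation}
\item
We have $\prod_\rho \prod_i \chi_i = 1$, where $\chi_i = (-1)^{[b_i/2]+l_i}\eta_i^{b_i}$.
\end{itemize}
We call $\EE$ \emph{non-negative} if all $B_i \geq 0$.
If it is not, we require moreover the condition
\[
\tag{$\mathcal{P}'$}
i \prec k \implies B_i \leq B_k.
\]
Following \cite{BS}, we replace the pair $(l_i,\eta_i)$ by
\[
\mu_i = (-1)^{p_i}\eta_i\,(b_i-2l_i) \in \{-b_i, -b_i+2, \dots, b_i\},
\qquad p_i = \#\{k \prec i \;|\; b_k \text{ is even}\}.
\]
Then
\begin{equation}\label{chi}
\chi_i = (-1)^{\mu_i/2} \quad (b_i \text{ even}),
\qquad
\chi_i = (-1)^{p_i+(\mu_i-1)/2} \quad (b_i \text{ odd}).
\end{equation}

For non-negative integers $t = (t_i)$, let $\EE(t)$ be obtained by replacing each $[A_i,B_i]$ with $[A_i+t_i,B_i+t_i]$.
Call $\EE$ \emph{separated} if it is non-negative and $A_i < B_k$ whenever $i \prec k$.
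In this case the Langlands data of $\pi(\EE)$ are, by definition,
the representations $\Delta_\rho[B_i+j,-(A_i-j)]$ for $0 \leq j < l_i$,
and the tempered representation with summands $\rho \boxtimes S_{2(B_i+l_i+j)+1}$ and signs $(-1)^j\eta_i$ for $0 \leq j < b_i-2l_i$.

In general one chooses $t$ with $\EE(t)$ separated, and lowers the $t_i$ to zero, one unit at a time, taking the rows in increasing order.
The step which lowers $[A+1,B+1]$ to $[A,B]$ applies $D_{\rho_{A+1}} \circ \dots \circ D_{\rho_{B+1}}$.
The result $\pi(\EE)$ is irreducible or zero, and does not depend on $t$.

\begin{thm}[Atobe]\label{known}
The following hold.
\begin{enumerate}
\item
{\rm \cite[Theorem 3.4, Proposition 2.6]{At1}}
Fix $\psi$ of good parity and orders satisfying $(\mathcal{P}')$.
Then $\Pi_\psi$ is the set of nonzero $\pi(\EE)$ with $\psi_\EE = \psi$.
If $D_{\rho_x}(\pi(\EE)) \neq 0$, then $x = B_i$ for some $i \in I_\rho$.

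\item
{\rm \cite[Theorem 3.7]{At1}}
Assume $(\mathcal{P}')$, and let $t$ be a constant such that $\EE(t)$ is non-negative.
Then $\pi(\EE) \neq 0$ if and only if $\pi(\EE(t)) \neq 0$ and
\[
\tag{$\star$}
|\mu_i - \kappa_\rho| \leq a_i \quad \text{for all $\rho$ and $i \in I_\rho$}.
\]
In this case, the $L$-parameter and character of $\pi(\EE)$ are obtained from those of $\pi(\EE(t))$
by replacing every $S_a$ with $S_{a-2t}$, where $S_0 = 0$.

\item
{\rm \cite[Theorem 3.6]{At1}}
In the situation of $(2)$, the nonzero representations $\pi(\EE)$ and $\pi(\EE(t))$ have the same character on corresponding summands.
If $\EE$ is non-negative, $\pi(\EE) \neq 0$, and $a_i$ is weakly increasing along $\prec$,
then $\pair{\rho \boxtimes S_{a_i} \boxtimes S_{b_i}, \pi(\EE)}_{\psi_\EE} = \chi_i$.

\item
{\rm \cite[Proposition 4.1, Theorem 4.3]{At1}}
Let $\EE$ be non-negative with $\pi(\EE) \neq 0$.
Let $i$ and $k$ be adjacent rows, in either order, with $[A_i,B_i] \subset [A_k,B_k]$.
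Then $|\mu_k-\mu_i| \leq b_k-b_i$.
The \emph{exchange}, which swaps $i$ and $k$ and replaces $\mu_k$ by $2\mu_i-\mu_k$, does not change $\pi(\EE)$.

\item
{\rm \cite[Theorem 5.2, Corollary 5.3]{At1}}
Let $\EE$ be non-negative, with adjacent rows $1 \prec 2$.
Assume that $\alpha = A_2-A_1$ and $\beta = B_2-B_1$ are positive, that $\beta \leq b_1$,
and that $\mu_2 = \mu_1-u(\alpha+\beta)$ with $u = \pm1$.
Replace these rows by rows $p \prec q$ with segments $[A_2,B_1]$, $[A_1,B_2]$ and
\[
\mu_p = \mu_1+u\alpha, \qquad \mu_q = \mu_1-u\beta.
\]
Omit $q$ if $\beta = b_1$, and keep $(l_i,\eta_i)$ for the other rows.
If the new order is admissible, this \emph{union-intersection} does not change $\pi(\EE)$.

\item
{\rm \cite[Theorem 4.4]{At2}}
Assume $(\mathcal{P}')$ and $\pi(\EE) \neq 0$, and let $a,b \geq 1$ with $a+b \equiv \kappa_\rho$.
Insert two adjacent rows at $(a,b)$ with a common value $\mu$, right after the rows with $B_i \leq (a-b)/2$.
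For at least one $\mu$, the resulting representation is nonzero.
\end{enumerate}
\end{thm}

In (6), the cited theorem says that the sum of these representations over $\mu$
is the representation induced from a Speh representation and $\pi(\EE)$.
The statements in \cite{At1} are in terms of $(l_i,\eta_i)$.
One obtains the above forms by substituting $B_i+l_i = \frac{a_i-|\mu_i|}{2}$ and $A_i-l_i = \frac{a_i+|\mu_i|}{2}-1$.
For instance, the three cases of \cite[\S 5.2]{At1} become
$|\mu_1|-|\mu_2| = \alpha+\beta$ and $|\mu_2|-|\mu_1| = \alpha+\beta$ with equal signs,
and $|\mu_1|+|\mu_2| = \alpha+\beta$ with opposite signs.
By \eqref{chi}, the operations in (4) and (5) preserve $\prod_i \chi_i$.

\subsection{An embedding}
Proposition \ref{embed} below is a variant of \cite[Theorem 5.1 (2)]{At1}
and of embeddings due to M{\oe}glin and to Hazeltine--Liu--Lo--Zhang (see \cite{HLLZ} and the introduction of \cite{HLL2}).
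We include a proof of the form we need.

\begin{lem}\label{irred}
Let $\EE$ be non-negative with $\sigma = \pi(\EE) \neq 0$.
Let $x \geq 1$ be such that no $[A_i,B_i]$ with $i \in I_\rho$ contains $x-1$.
Then $\rho_x \rtimes \sigma$ is irreducible, and hence isomorphic to $\rho_{-x} \rtimes \sigma$.
\end{lem}
\begin{proof}
By the definition of $\pi(\EE)$ and (F3), $\lambda_\sigma$ is the infinitesimal parameter of
$\bigoplus_\rho \bigoplus_i \bigoplus_{z \in [A_i,B_i]} \rho \boxtimes S_{2z+1}$.
So $\rho_x$ and $\rho_{x-1}$ occur in it equally often.
Let $\pi$ be an irreducible subquotient of $\rho_x \rtimes \sigma$.
Then $\rho_x$ occurs in $\lambda_\pi$ more often than $\rho_{x-1}$,
so the Langlands data of $\pi$ contain some $\Delta_\rho[-x,y]$.

Among the $\Delta_\rho[z,y]$ in these data, take one with $z$ minimal; then $z < 0$.
It is not linked with any factor preceding it in the standard module, so $D_{\rho_z}(\pi) \neq 0$.
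On the other hand, $D_{\rho_z}(\sigma) = 0$ by Theorem \ref{known} (1).
By Tadi\'c's formula \cite{T}, $D_{\rho_z}(\rho_x \rtimes \sigma)$ is therefore $\sigma$ if $z = -x$, and zero otherwise.
Hence every irreducible subquotient has nonzero $\rho_{-x}$-derivative, and these derivatives add up to $\sigma$.
So there is only one subquotient.
\end{proof}

\begin{prop}\label{embed}
Let $\EE$ be non-negative.
Let $i_1 \prec \dots \prec i_e$ be consecutive rows in $I_\rho$ with the same segment $[A,B]$ and with $l_{i_k} \geq 1$.
Assume that $A_j < A$ for all earlier rows and $B_j > B$ for all later rows of $I_\rho$.
Define $\EE^-$ by replacing $([A,B],l_{i_k},\eta_{i_k})$ with $([A-1,B+1],l_{i_k}-1,\eta_{i_k})$ for every $k$;
these rows are omitted if $A = B+1$.
If $\pi(\EE^-) \neq 0$, then
\[
0 \neq \pi(\EE) \hookrightarrow \Delta_\rho[B,-A]^e \rtimes \pi(\EE^-).
\]
\end{prop}
\begin{proof}
The order on $\EE^-$ is admissible, and $\prod_i \chi_i$ is unchanged.
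Choose $t$ with $\EE(t)$ separated, and let $u$ run through the vectors met while $t$ is lowered to $0$.
Every $\pi(\EE^-(u))$ is irreducible, since $\pi(\EE^-) \neq 0$.
Put $\tau(u) = \bigtimes_{k} \Delta_\rho[B+u_{i_k}, -A-u_{i_k}]$; its factors have nested segments.
We show by induction that
\begin{equation}\label{ind}
0 \neq \pi(\EE(u)) \hookrightarrow \tau(u) \rtimes \pi(\EE^-(u)).
\end{equation}
For $u = t$ this follows from (F1), because in the separated case segments coming from different rows are nested.

Assume \eqref{ind} for $u$, and let $u'$ be the next vector, in which the row $j$ is lowered.
Put $\sigma = \pi(\EE^-(u'))$.
Let $\nu_1, \dots, \nu_f$ be the supercuspidal representations in the derivative taking $\pi(\EE(u))$ to $\pi(\EE(u'))$.
Since $\pi(\EE(u'))$ is irreducible or zero, by (F2) it suffices to show that
\begin{equation}\label{goal}
\pi(\EE(u)) \hookrightarrow \nu_1 \times \dots \times \nu_f \times \tau(u') \rtimes \sigma.
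\end{equation}

Suppose that $j$ is not one of the $i_k$.
Then $\tau(u) = \tau(u')$, and $\pi(\EE^-(u)) \hookrightarrow \nu_1 \times \dots \times \nu_f \rtimes \sigma$ by (F2).
Each of the $\nu$'s commutes with $\tau(u)$.
This is clear if $j \notin I_\rho$.
If $j \prec i_1$, each of them lies in all the segments of $\tau(u)$.
If $j \succ i_e$, then $\tau(u) = \Delta_\rho[B,-A]^e$ and their exponents are at least $B+2$.
This gives \eqref{goal}.

Suppose that $j = i_k$, and that this row is lowered from $[A'+1,B'+1]$ to $[A',B']$.
The other factors of $\tau(u)$ either equal $\Delta_\rho[B,-A]$ or have segments containing $[A'+1,-A'-1]$.
They commute with $\Delta_\rho[B'+1,-A']$, so that
\[
\tau(u) \hookrightarrow \rho_{B'+1} \times \tau(u') \times \rho_{-A'-1}.
\]
By (F2), $\pi(\EE^-(u)) \hookrightarrow \rho_{B'+2} \times \dots \times \rho_{A'} \rtimes \sigma$.
Each $\rho_y$ with $B'+2 \leq y \leq A'+1$ commutes with $\tau(u')$ and with $\rho_{-A'-1}$. Hence
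\[
\pi(\EE(u)) \hookrightarrow \rho_{B'+1} \times \dots \times \rho_{A'} \times \tau(u') \times \rho_{-A'-1} \rtimes \sigma.
\]
In $\EE^-(u')$, the rows up to $i_k$ have segments below $A'$, and the later rows have segments above $A'$.
So Lemma \ref{irred} allows us to replace $\rho_{-A'-1}$ by $\rho_{A'+1}$.
Moving this factor across $\tau(u')$ gives \eqref{goal}.
\end{proof}

\section{Height functions}\label{s.height}
In this section we fix $\kappa$ and a finite set $I$ of rows with their points $(a_i,b_i)$; no values $\mu_i$ are given.
Let $r(a,b)$ be the number of rows at $(a,b)$.

A \emph{vertex} is a point $(a,b) \in \Z_{\geq0}^2$ with $a+b \equiv \kappa$. It is \emph{inner} if $a,b \geq 1$.
A \emph{cell} is a point $(a,c) \in \Z_{\geq1}^2$ with $a+c \not\equiv \kappa$.
We picture it as the square with corners $(a\pm1,c)$ and $(a,c\pm1)$.
The first coordinate is the \emph{column} and the second is the \emph{level}.
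For a vertex $v = (a,b)$, put
\[
v\up = (a,b+1), \quad v\dn = (a,b-1), \quad v\lf = (a-1,b), \quad v\rt = (a+1,b).
\]
Functions on vertices or on cells are extended by zero, and a set of cells is identified with its characteristic function.

\subsection{Sweeps}
Fix $T \equiv \kappa$ with $T > a_i+b_i$ for all $i$.
A \emph{path} is a sequence $\gamma = (\gamma_0,\dots,\gamma_T)$ such that every $(\gamma_j,j)$ is a vertex,
$|\gamma_{j+1}-\gamma_j| = 1$, and $\gamma_T = 0$.
The leftmost path has all $\gamma_j \in \{0,1\}$, and the rightmost one has $\gamma_j = T-j$.
A \emph{cut} is a pair $(\gamma,J)$, where $J \subset I$, such that
\[
a_i \leq \gamma_{b_i} \quad (i \in J), \qquad a_i \geq \gamma_{b_i} \quad (i \notin J).
\]
There are three kinds of \emph{moves} from one cut to another:
\begin{itemize}
\item \emph{passing a row} $i \notin J$ which lies on $\gamma$, by adding $i$ to $J$;
\item \emph{crossing a cell} $(a,c)$, by changing $\gamma_c$ from $a-1$ to $a+1$;
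\item a \emph{bottom move}, which increases $\gamma_0$ by $2$.
\end{itemize}
The \emph{first cut} is the leftmost path with $J = \emptyset$, and the \emph{last cut} is the rightmost path with $J = I$.
A \emph{sweep} is a sequence of moves from the first cut to the last.
It crosses each cell with $a+c < T$ exactly once.
Every cut other than the last admits a move, and every cut other than the first is reached by one.
So every sequence of moves extends to a sweep.

\begin{lem}\label{orders}
The orders in which sweeps pass the rows are exactly the admissible orders.
If $i \prec k$ are adjacent in an admissible order and have nested segments,
then there is a cut $(\gamma, \{j \;|\; j \prec i\})$ with both $i$ and $k$ on $\gamma$.
\end{lem}
\begin{proof}
When a row is passed, all later rows lie weakly to the right of the path. This gives \eqref{adm}.

Conversely, fix an admissible order.
For an initial segment $K$, let $\gamma^K$ be the maximum of the leftmost path and of the functions $j \mapsto a_i-|j-b_i|$ for $i \in K$.
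This is a path, and it increases with $K$.
By \eqref{adm}, $(\gamma^K,K)$ is a cut, and the last row of $K$ lies on $\gamma^K$.
We obtain a sweep by moving the path to $\gamma^K$ and then passing that row, for each $K$ in turn.
For the last assertion take $K = \{j \;|\; j \preceq k\}$, and use $|a_i-a_k| \leq |b_i-b_k|$.
\end{proof}

\begin{defi}\label{d.fill}
A \emph{walk} is a sequence of integers $h = (h_0,\dots,h_T)$ with $h_0 = 0$ and $|h_{j+1}-h_j| = 1$.
A \emph{filling} of a sweep assigns a walk to each of its cuts, subject to the following rules.
\begin{enumerate}
\item On the first cut, $h_j = \kappa$ whenever $\gamma_j = 0$.
\item Passing a row $i$ replaces $h_j$ by $2h_{b_i}-h_j$ for $j \geq b_i$, and fixes the other $h_j$.
\item Crossing a cell of level $c$ changes at most $h_c$.
\item A bottom move does not change the walk.
\end{enumerate}
When the cell $C$ of level $c$ is crossed, we put $X(C) = 1$ if $h_{c-1} \neq h_{c+1}$, and $Y(C) = 1$ if $h_c$ changes.
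Otherwise we put $X(C) = 0$ and $Y(C) = 0$, respectively.
We write $s(a) = h_1$ when $\gamma_1 = a$.
\end{defi}

Note that $X$ and $Y$ are disjoint.
In terms of the \emph{steps} $h_{j+1}-h_j$, rule (2) negates all steps above the row.

\begin{lem}\label{extend}
A filling of one sweep extends uniquely to an assignment of walks to all cuts for which every move obeys the rules.
The data $X$, $Y$, $s$ are the same for all sweeps.
\end{lem}
\begin{proof}
For the edge $e$ of $\gamma$ between the levels $j$ and $j+1$, put
\[
\theta(e) = (-1)^{\#\{i \in J \,|\, b_i \leq j\}}\,(h_{j+1}-h_j).
\]
Rule (2) says that passing a row does not change $\theta$.
Each edge of the triangle $a+b \leq T$ lies on the path during one interval of the sweep.
So a filling defines a sign $\theta(e)$ for every such edge.

Let $e_1, e_2$ be the lower and upper edges on the left of a cell $(a,c)$, and let $e_1', e_2'$ be those on its right.
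Rule (3) says that
\[
\theta(e_1)+(-1)^k\theta(e_2) = \theta(e_1')+(-1)^k\theta(e_2'),
\qquad k = \sum_{a'<a} r(a',c).
\]
Rule (4) says that $\theta$ agrees on the two edges below $(a,1)$, and rule (1) concerns only the leftmost path.
None of these conditions refers to the sweep, and $X$, $Y$, $s$ can be read from $\theta$.
\end{proof}

We call such an assignment a \emph{height function}.
Given an admissible order, define
\[
\mu_i = h_{b_i} \quad \text{on a cut $(\gamma, \{k \;|\; k \prec i\})$ with $i$ on $\gamma$}.
\]
This does not depend on $\gamma$, because two such paths are joined to their minimum by moves which avoid the level $b_i$.
Clearly $\mu_i \in \{-b_i, -b_i+2, \dots, b_i\}$.

\begin{lem}\label{mu}
Fix a height function.
\begin{enumerate}
\item If two admissible orders differ by swapping adjacent rows, their values $\mu$ are related by the exchange.
\item If the order satisfies $(\mathcal{P}')$, then $(\star)$ holds.
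\end{enumerate}
\end{lem}
\begin{proof}
For (1), use the cut in Lemma \ref{orders} and rule (2).

In (2), the case $B_i \geq 0$ is clear.
Otherwise put $j_0 = b_i-a_i > 0$.
Let $\gamma$ follow the leftmost path up to $(0,j_0)$, then the line $b-a = j_0$, and then the rightmost path.
By $(\mathcal{P}')$, the pair $(\gamma,\{k \;|\; k \prec i\})$ is a cut, and all rows $k \prec i$ have level greater than $j_0$.
So this cut is reached from the first one by moves at levels greater than $j_0$.
Hence $h_{j_0} = \kappa$, and $|\mu_i-\kappa| \leq b_i-j_0 = a_i$.
\end{proof}

\subsection{Diagrams}
The \emph{column sweep} treats $a = 1,2,\dots$ in turn.
It crosses all cells of column $a$, makes a bottom move if $(a,1)$ is a vertex, and then passes the rows of column $a$.
Once column $a \geq 0$ has been treated, the path zigzags between the columns $a$ and $a+1$ until it meets the rightmost path.
Let $w_a(j) = h_{j+1}-h_j$ be the steps along this zigzag.

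We have $w_a(0) = s(a')$, where $a' \in \{a,a+1\}$ is such that $(a',1)$ is a vertex.
The definitions of $X$ and $Y$ give
\begin{align}
w_a(j) &= -(-1)^{X(a,j)+X(a+1,j)}\,w_a(j-1), \label{w} \\
(-1)^{Y(a,c)} &= w_{a-1}(c-1)\,w_a(c-1)\,(-1)^{\sum_{j<c} r(a,j)}. \label{Y}
\end{align}
Rule (1) amounts to \eqref{w} for $a = 0$, together with $s(0) = 1$ if $\kappa = 1$.

\begin{defi}
Let $X$ be a finite set of cells.
Let $s$ be a sign function on the set of $a$ such that $(a,1)$ is a vertex, with $s(0) = 1$ if $\kappa = 1$.
Define $w_a$ and $Y$ by the above formulas.
We call $(X,s)$ a \emph{diagram} if $X \cap Y = \emptyset$.
\end{defi}

Every height function gives a diagram, if we extend $s$ arbitrarily.
Conversely, a diagram gives a filling of the column sweep for every large $T$.
Indeed, by \eqref{w} and \eqref{Y}, the two steps along a cell $C$ are equal if and only if $X(C) = 1$,
and crossing $C$ multiplies both by $(-1)^{Y(C)}$.
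So rule (3) holds unless $X(C) = Y(C) = 1$.

The resulting $\mu_i$ do not depend on $T$.
This is clear for the order of the column sweep, and follows from Lemma \ref{mu} (1) for the other orders.
We say that these values \emph{come from} the diagram.

Combining \eqref{w} and \eqref{Y}, we get
\begin{equation}\label{Y2}
(-1)^{Y(a,c)} = (-1)^{\sum_{j<c} (r(a,j)+X(a-1,j)+X(a+1,j))} \cdot
\begin{cases}
1 & \text{if $c$ is even}, \\
s(a-1)s(a+1) & \text{if $c$ is odd}.
\end{cases}
\end{equation}
In particular, for every inner vertex $v$,
\begin{equation}\label{par}
r(v)+X(v\lf)+X(v\rt) \equiv Y(v\up)+Y(v\dn).
\end{equation}

We now attach multiplicities and signs to a diagram.
For vertices $v = (a,b)$ with $a \geq 0$ and $b \geq 1$, put
\begin{equation}\label{def.m}
\delta(v) = r(v)+X(v\lf)+X(v\rt)-X(v\up)-X(v\dn),
\qquad
m(a,b) = \sum_{k\geq0}\delta(a,b+2k).
\end{equation}
For vertices $(a,1)$, put
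\begin{equation}\label{def.ep}
\ep(a) = s(a)\,(-1)^{\sum_{0 \leq a'<a} (m(a',2)+X(a',1))}.
\end{equation}
Thus $\ep(0) = 1$ if $\kappa = 1$.
Modulo $2$, the sum in \eqref{Y2} is the sum of $\delta(v)+X(v\up)+X(v\dn)$ over the inner vertices $v$ below $(a,c)$.
This sum telescopes, and we obtain
\begin{equation}\label{XY}
(-1)^{X(a,c)+Y(a,c)} = (-1)^{m(a,c+1)} \cdot
\begin{cases}
(-1)^{m(a,1)} & \text{if $c$ is even}, \\
\ep(a-1)\ep(a+1) & \text{if $c$ is odd}.
\end{cases}
\end{equation}
This holds also for $c = 0$, and it explains the function $\omega$.

Let $|X_a|$ be the number of cells of $X$ in column $a$.
If $(a',2)$ is a vertex, then $m(a',2)+X(a',1) \equiv \sum_b r(a',b)+|X_{a'-1}|+|X_{a'+1}|$ by \eqref{def.m}.
Hence
\begin{equation}\label{ep2}
\ep(a) = s(a)\,(-1)^{\#\{i \,|\, a_i<a,\ b_i \text{ even}\}+|X_a|}.
\end{equation}

\subsection{Reduced diagrams}
\begin{defi}
A diagram is \emph{reduced} if $m(v) \geq 0$ and $\delta(v)+X(v\dn) \geq 0$ for all inner vertices $v$.
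\end{defi}

\begin{lem}\label{local}
Consider a diagram with $\delta(v)+X(v\dn) \geq 0$ for all inner $v$, and fix an inner vertex $v$.
\begin{enumerate}
\item
If $\delta(v) < 0$, then $\delta(v) = -1$, $v\dn \in X$, $v\up \notin X \cup Y$, and $r(v) = X(v\lf) = X(v\rt) = 0$.
\item
Assume that $m(v) = 0$, that $v\dn \notin X \cup Y$, and that $m \geq 0$ above $v$ in its column.
Then every $z = v+(0,2k)$ with $k \geq 0$ satisfies $z\dn \notin X \cup Y$ and $m(z) = r(z) = X(z\lf) = X(z\rt) = 0$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{XY}, exactly one of $v\up$ and $v\dn$ lies in $X \cup Y$ if and only if $\delta(v)$ is odd.
We also have
\[
r(v)+X(v\lf)+X(v\rt) = \delta(v)+X(v\up)+X(v\dn).
\]
In (1), the hypothesis forces $\delta(v) = -1$ and $v\dn \in X$.
So $v\up \notin X \cup Y$, and the right hand side vanishes.

In (2), we have $0 \leq \delta(v) = -m(v+(0,2)) \leq 0$.
So $v\up \notin X \cup Y$, and the right hand side vanishes again.
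The vertex $v+(0,2)$ satisfies the same assumptions, and we conclude by induction.
\end{proof}

\begin{lem}[Flip]\label{flip}
Let $v$ be an inner vertex with $r(v) = X(v\lf) = Y(v\up) = Y(v\dn) = 0$.
Then there is a diagram with the same values $\mu_i$,
whose set $X$ differs from the given one exactly at $v\up$ and, if it is a cell, at $v\dn$.
These still lie outside $Y$.
\end{lem}
\begin{proof}
Take $T$ large, fix a sweep, and let $b$ be the level of $v$.
When $v$ first lies on the path we have $h_{b-1} = h_{b+1}$,
because $X(v\lf) = 0$ or, in column $1$, by rule (1).
This equality persists while $v$ stays on the path.
Indeed, crossing $v\up$ or $v\dn$ does not change the walk, and no row of level $b$ is passed.

Replace $h_b$ by $2h_{b-1}-h_b$ during this time.
The result is again a filling.
The $\mu_i$ are unchanged, since $r(v) = 0$.
The function $X$ changes exactly at the cells having $v$ as their top or bottom corner.
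\end{proof}

\begin{prop}\label{min}
Among all diagrams giving fixed values $\mu_i$, any one with $\sum_{(a,c) \in X} c$ minimal is reduced.
\end{prop}
\begin{proof}
Suppose that $\delta(v)+X(v\dn) < 0$.
Then $v\up \in X$ and $r(v) = X(v\lf) = X(v\rt) = 0$ by \eqref{def.m}.
Hence $Y(v\up) = 0$, and $Y(v\dn) = 0$ by \eqref{par}.
The flip at $v$ lowers the sum, which is a contradiction.
So Lemma \ref{local} applies.

Suppose next that $m$ takes a negative value, and let $v$ be the highest such vertex in some column.
By Lemma \ref{local} (1), we have $\delta(v) = -1$, so that $m(v+(0,2)) = 0$; moreover $v\dn \in X$ and $v\up \notin X \cup Y$.
Apply Lemma \ref{local} (2) to $v+(0,2)$.
It shows that we can flip at $v$, $v+(0,2)$, $v+(0,4), \dots$ in succession.

These flips carry the cell $v\dn$ up its column, and leave the rest of $X$ unchanged.
Once it is higher than all rows and all other cells of $X$, we delete it.
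By \eqref{w} and \eqref{Y2}, this gives a diagram with the same $\mu_i$.
Its sum is smaller than the original one, again a contradiction.
\end{proof}

\section{The Langlands data}\label{s.data}
Let $\psi$ be of good parity, and suppose that a reduced diagram is given for the rows of each $\rho$.
Let $\phi$ be the self-dual parameter of good parity whose multiplicities are the numbers $m(a,b)$ of \eqref{def.m} with $a \geq 1$.
Give $\rho \boxtimes S_a$ the sign $\ep(a)$ of \eqref{def.ep}.
We call $(\phi,\ep)$ the \emph{data} of the diagrams.

For $a,b \geq 1$, the first equation in \eqref{def.m} is the identity \eqref{ring} with $\Xi = \sum_{(a,c) \in X} S_a \boxtimes S_c$.
So $\phi$ and $\psi$ have the same dimension and determinant, and $\phi$ is an $L$-parameter for the same group.

\subsection{The non-negative case}\label{s.nonneg}
\begin{prop}\label{key}
Suppose that all $B_i \geq 0$.
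Let $\EE$ come from reduced diagrams with data $(\phi,\ep)$, for any admissible orders.
Then
\[
\prod_\rho \prod_i \chi_i = \prod_\rho \prod_{a \geq 1} \ep(a)^{m(a,1)}.
\]
If this sign is $1$, then $\pi(\EE) = \pi(\phi,\ep)$. In particular, it is nonzero.
\end{prop}
\begin{proof}
By Lemma \ref{mu} (1) and Theorem \ref{known} (4), it suffices to prove this for one choice of the orders.
We use induction on $\sum_\rho \sum_i b_i^2$.
Each step below preserves both signs in the statement, so we only discuss the representations.

For an inner vertex $v$, we have
\[
m(v)+X(v\dn) = r(v)+m(v+(0,2))+X(v\lf)+X(v\rt)-X(v\up).
\]
Suppose that no row of $I_\rho$ has level greater than $b$.
Descending induction on the level, using $m \geq 0$, shows that
\begin{equation}\label{top}
m(v)+X(v\dn) = r(v) \quad \text{for all inner $v$ of level at least $b$}.
\end{equation}

If all rows have level $1$, then $X = \emptyset$, $\phi = \psi$ and $\eta_i = \mu_i = \ep(a_i)$.
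The assertion then follows from Theorem \ref{known} (1) and (3).
Otherwise, fix $\rho$ and a vertex $P = (a,b)$ carrying a row of maximal level $b \geq 2$ in $I_\rho$.
Let $[A,B]$ be its segment.
\vskip 5pt

\emph{Case 1: $P\dn \notin X$.}
Put $e = r(P)$, so that $m(P) = \delta(P) = e$ by \eqref{top}.
Choose a sweep which passes the $e$ rows at $P$ consecutively, and immediately afterwards crosses $P\dn$.
The earlier rows lie weakly to the left of a path through $(a-1,b-1)$.
They have level at most $b$ and are not at $P$, so they have $A_j < A$.
Likewise, the later rows have $B_j > B$.
While the rows at $P$ are passed we have $h_b = h_{b-2}$.
So they have a common value $\mu$ with $|\mu| \leq b-2$, that is, $l \geq 1$.
We are thus in the situation of Proposition \ref{embed}.

The rows of $\EE^-$ are obtained by moving these $e$ rows to $(a,b-2)$, or by deleting them if $b = 2$.
We modify the filling accordingly.
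\begin{itemize}
\item
If $b > 2$, pass the rows at $(a,b-2)$ instead of those at $P$.
Since $h_{b-2} = h_b$, the resulting walk differs from the old one at most at level $b-1$.
We correct this when crossing $P\dn$, and keep the rest of the filling.
\item
If $b = 2$, then $h_2 = 0$.
We omit the $e$ passages, and cross $P\dn$ so as to reach $(-1)^e$ times the old walk.
We multiply all later walks by $(-1)^e$.
The later $\mu_j$ and $(-1)^{p_j}$ are both multiplied by $(-1)^e$, so the pairs $(l_j,\eta_j)$ are unchanged.
\end{itemize}
In both cases the new filling gives $\EE^-$, and it has the same set $X$.
By \eqref{def.m}, the only change in $m$ is that $m(P)$ drops from $e$ to $0$.
The only decrease in $\delta$ is that $\delta(P)$ drops from $e$ to $0$.
So the new diagram is reduced.
The function $s$ changes only if $b = 2$, when $s(a')$ is multiplied by $(-1)^e$ for $a' > a$.
Hence $\ep$ is unchanged by \eqref{def.ep}.

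By induction, the Langlands data of $\pi(\EE^-)$ are those of $\pi(\phi,\ep)$ with $\Delta_\rho[B,-A]^e$ removed.
By \eqref{top}, none of its $\rho$-segments has exponent less than $-(b-1)/2$, the exponent of $\Delta_\rho[B,-A]$.
Proposition \ref{embed} and (F1) now give $\pi(\EE) = \pi(\phi,\ep)$.
\vskip 5pt

\emph{Case 2: $P\dn \in X$.}
For $\alpha,\beta \geq 1$, consider the rectangle of $\alpha\beta$ cells with top vertex $P$ and with left, right and bottom vertices
\[
P_1 = (a-\alpha,b-\alpha), \qquad P_2 = (a+\beta,b-\beta), \qquad Q = (a-\alpha+\beta,b-\alpha-\beta).
\]
Call it \emph{good} if its cells lie in $X$ and there is no row in its interior.
We claim that there is a good rectangle for which $Q$ carries a row or has level $0$.

The cell $P\dn$ is a good rectangle, so there is one with $\alpha+\beta$ maximal.
If a vertex on one of its two lower sides, other than $P_1$ and $P_2$, carries a row,
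we take that vertex as the bottom of a good subrectangle.
If $Q$ has level $0$, we are also done.
Suppose that neither happens.
Then
\[
0 \leq \delta(Q)+X(Q\dn) = X(Q\lf)+X(Q\rt)-1.
\]
Assume $Q\lf \in X$; the other case is symmetric.
Put $Q_k = Q+(-k,k)$.
For $0 < k < \beta$, the cells $Q_k\up$ and $Q_k\rt$ lie in the rectangle, $r(Q_k) = 0$, and $Q_k\dn = Q_{k-1}\lf$.
By \eqref{par}, $Q_{k-1}\lf \in X$ implies $Q_k\lf \in X$.
So all the cells $Q_k\lf$ with $0 \leq k < \beta$ lie in $X$.
Adding them gives a good rectangle of size $(\alpha+1,\beta)$.
This contradiction proves the claim.

Let $R$ be a rectangle as in the claim, and let $b_Q$ be the level of $Q$.
Choose a row $p$ at $P$ and, if $b_Q > 0$, a row $q$ at $Q$.
Take a path $\gamma$ containing the two left sides of $R$.
Let $J$ consist of all rows weakly to the left of $\gamma$ except $p$ and $q$.
Choose a sweep which, from the cut $(\gamma,J)$, passes $p$, passes $q$, and crosses all cells of $R$.

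Since $R \subset X$, these crossings do not change the walk, and its steps between the levels $b_Q$ and $b$ are all equal.
So on $(\gamma,J)$ these $\alpha+\beta$ steps have a common value $u$.
Writing $y = h_{b_Q}$, we have $\mu_p = y+u(\alpha+\beta)$ and $\mu_q = y$.
If $b_Q > 0$, the net effect of these moves is to negate the $\alpha+\beta$ steps and no others.

Now replace $p$ and $q$ by a row $1$ at $P_1$ and a row $2$ at $P_2$, and replace the above moves by the following ones.
\begin{itemize}
\item
Pass the row $1$, with $\mu_1 = y+u\beta$.
The steps along $R$ become $\beta$ times $u$, followed by $\alpha$ times $-u$.
\item
Cross the cells of $R$, interchanging at each cell the two steps $(u,-u)$.
The steps become $\alpha$ times $-u$, followed by $\beta$ times $u$.
\item
Pass the row $2$, with $\mu_2 = y-u\alpha$.
\end{itemize}
The net effect is again to negate the $\alpha+\beta$ steps and no others.
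If $b_Q > 0$, we keep the rest of the filling.
If $b_Q = 0$, we have reached the negative of the old walk, and we negate the rest of the filling.
In that case $p_j$ changes parity for the later rows, since $b_p-1 \not\equiv (b_1-1)+(b_2-1)$.
So their pairs $(l_j,\eta_j)$ are unchanged.

Let $\EE'$ come from the new filling.
It is non-negative, and $\EE$ is its union-intersection as in Theorem \ref{known} (5).
The sum $\sum_i b_i^2$ has dropped by $2\alpha\beta$.

The new diagram has $X' = X \setminus R$.
The contribution of $R$ to $\delta$ in \eqref{def.m} is $+1$ at $P_1$ and $P_2$, $-1$ at $P$ and $Q$, and zero elsewhere.
Hence $\delta$ and $m$ are unchanged.
The functions $s$ and $X(\cdot,1)$ change only if $b_Q = 0$.
In that case $s$ is negated to the right of $Q$, and the cell $Q\up$ leaves $X$.
So $\ep$ is unchanged.

Finally, if $v\dn \in R$, then either $v = P$ or one of $v\lf$, $v\rt$ lies in $R$.
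By Lemma \ref{local} (1), we have $\delta(v) \geq 0$.
So the new diagram is reduced, with data $(\phi,\ep)$.
By induction, $\pi(\EE) = \pi(\EE') = \pi(\phi,\ep)$.
\end{proof}

\subsection{Existence of height functions}
\begin{prop}\label{exist}
Assume $(\mathcal{P}')$ and $\pi(\EE) \neq 0$.
Then, for each $\rho$, the values $(\mu_i)_{i \in I_\rho}$ come from a diagram.
\end{prop}
\begin{proof}
Fix $\rho$ and $T$.
Using Theorem \ref{known} (6) repeatedly, insert two adjacent rows with equal $\mu$ at every inner vertex with $a+b \leq T$,
so that the representation remains nonzero.
We call each such pair a \emph{block}, and reserve the word ``row'' for the members of $I_\rho$.
By $(\star)$, the blocks in column $1$ have values $\kappa\pm1$.

After a uniform shift, Theorem \ref{known} (4) applies in every admissible order.
We keep the blocks together, and we keep using the unshifted coordinates.
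Since a reflection is an involution, exchanges act as follows.
\begin{itemize}
\item
The value of a row is not affected by an exchange with a block.
\item
The value of a block is affected only by an exchange with a row $i$ of smaller level.
In that case it is reflected about $\mu_i$.
\end{itemize}

Follow the column sweep.
To each of its cuts $(\gamma,J)$ we attach an order consisting of three consecutive groups.
The first contains $J$ and the blocks strictly to the left of $\gamma$.
The second contains the blocks on $\gamma$, by increasing level.
The third contains everything else.
Such an order is admissible as soon as it is so within the first and third groups.

For the first cut, we reach such an order from the given one by exchanging each pair at most once.
The block at $(1,j)$ is then exchanged only with rows $k$ which preceded it.
These have $B_k \leq (1-j)/2$, and hence $b_k \geq j$.
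So its value is still $\kappa\pm1$.

For each cut, put $h_0 = 0$, and let $h_j$ be the value of the block at $(\gamma_j,j)$ whenever this vertex is inner.
Vertices $(0,j)$ with $j < T$ lie on the path only before any row is passed, and there we put $h_j = \kappa$.
The value $h_T$ is $\kappa$ on the first cut, and is afterwards prescribed by rule (2).
By the inequality in Theorem \ref{known} (4) and by parity, adjacent blocks on $\gamma$ have values differing by $\pm1$.
So $h$ is a walk, provided that the orders are updated as follows.

When a cell is crossed, the block at its left corner, if any, moves to the end of the first group.
The block at its right corner is brought to the front of the third group, and then into the second.
The other blocks on $\gamma$ keep their values, so rule (3) holds.

When a row $i$ is passed, it is brought to the front of the third group, and then moved across the second group.
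On the way it is adjacent to the block at its own vertex, so that $\mu_i = h_{b_i}$ by Theorem \ref{known} (4).
The blocks of higher level are reflected about this value, so rule (2) holds.

We have obtained a filling.
The values which it gives in the order of the column sweep are obtained from the original $\mu_i$ by exchanges among the rows.
Undoing these exchanges and using Lemma \ref{mu} (1), we see that it gives the original $\mu_i$ in the original order.
\end{proof}

\subsection{Proof of the main theorems}
\begin{thm}\label{AB}
Let $\EE$ be an extended multi-segment satisfying $(\mathcal{P}')$.
\begin{enumerate}
\item
We have $\pi(\EE) \neq 0$ if and only if, for each $\rho$, the values $(\mu_i)_{i \in I_\rho}$ come from a diagram.
\item
In this case they come from a reduced diagram, for example from any diagram with $\sum_{(a,c) \in X} c$ minimal.
\item
If $\EE$ comes from reduced diagrams with data $(\phi,\ep)$, then $\pi(\EE) = \pi(\phi,\ep)$.
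The sets $X$ are determined by $\EE$.
\end{enumerate}
\end{thm}
\begin{proof}
By Propositions \ref{min} and \ref{exist}, it suffices to prove (3).
Take a constant $t$ with $\EE(t)$ non-negative.
Translate the rows and the diagrams by $(2t,0)$, putting $s = 1$ on the new columns.
The zigzag steps $w_a$ are translated as well, so we obtain diagrams giving $\EE(t)$.

The functions $\delta$, $m$, $\ep$ are also translated.
The old column $0$ becomes column $2t$, and there $\delta(v) = X(v\rt) \geq 0$.
Hence the new diagrams are reduced, and Proposition \ref{key} computes $\pi(\EE(t)) \neq 0$.
By Lemma \ref{mu} (2), the condition $(\star)$ holds.
So Theorem \ref{known} (2) gives $\pi(\EE) = \pi(\phi,\ep)$.
Finally, $X$ is determined by $r$ and $\delta$, by the next lemma.
\end{proof}

Since $\ep(0) = 1$, the same translation shows that the equality of signs in Proposition \ref{key} holds for all reduced diagrams.

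\begin{lem}\label{wave}
The function $\xi$ of Definition \ref{d.main}, extended by $\xi(0,c) = 0$,
is the unique finitely supported function on $\{(a,c) \;|\; a \geq 1,\ c \geq 0,\ a+c \not\equiv \kappa\}$ such that
\[
\xi(v\up)+\xi(v\dn)-\xi(v\lf)-\xi(v\rt) = r(v)-\delta(v)
\quad \text{for all inner vertices $v$}.
\]
\end{lem}
\begin{proof}
Uniqueness follows by descending induction on the level.
The coefficient of $(r-\delta)(a',b')$ in $\xi(a,c)$ is the multiplicity of $S_{b'-c}$ in $S_a \otimes S_{a'}$,
understood as $0$ if $b' \leq c$.
Let $v = (a,b)$.
The terms with $b' > b$ cancel in the left hand side, because $S_2 \otimes S_k = S_{k-1} \oplus S_{k+1}$.
The terms with $b' = b$ occur only in $\xi(v\dn)$, and they give $(r-\delta)(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\pi \in \Pi_\psi$.
By Theorems \ref{known} (1) and \ref{AB}, we have $\pi = \pi(\phi,\ep)$, where $(\phi,\ep)$ are the data of reduced diagrams.
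So $\pi$ is of good parity, and $\xi = X$ by Lemma \ref{wave}.
The lower bound for $\xi$ holds because the diagrams are reduced.

For the upper bound, let $(a,c) \in X$.
If $c$ is even, then $\omega(a,c) = 1$ by \eqref{XY}.
If $c$ is odd, the same holds once we know that $m(a',1) > 0$ for each positive $a' \in \{a-1,a+1\}$.
This follows from Lemma \ref{local} (2) applied to $v = (a',1)$:
if $m(v) = 0$, then $X$ has no cell in the neighbouring columns.

Conversely, assume the inequalities.
Since $\omega(a,0) = 0$, the function $\xi$ is the characteristic function of a finite set $X$ of cells.
Replace the values $\ep(a) = 0$ by arbitrary signs.
By Lemma \ref{wave}, the functions $\delta$ and $m$ defined by \eqref{def.m} agree with those of $\phi$ on the inner vertices.
Define $s$ by \eqref{def.ep}.

The identity \eqref{XY} is a formal consequence of \eqref{Y2}, \eqref{def.m} and \eqref{def.ep}.
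Together with $X \leq \omega$, it shows that $Y$ vanishes on $X$.
So $(X,s)$ is a diagram, and it is reduced by the lower bound.
For orders satisfying $(\mathcal{P}')$, these diagrams give values $\mu_i$.
The sign condition holds for them, because it holds for $\ep$.
So they define an extended multi-segment $\EE$, and $\pi = \pi(\EE) \in \Pi_\psi$ by Theorem \ref{AB}.

It remains to compute the character.
The asserted formula is invariant under the translation used in Theorem \ref{AB}.
So by Theorem \ref{known} (3) and (4), we may assume that $\EE$ is non-negative and carries the order of the column sweep.
The value of the character on the row $i$ at $(a,b)$ is then $\chi_i$.

When this row is passed, we have $|h_{c+1}-h_{c-1}| = 2X(a,c)$ for the cells $(a,c)$ below it.
Put $N = \sum_{c<b} X(a,c)$.
Then $\mu_i \equiv 2N \bmod 4$ if $b$ is even, and $\mu_i \equiv s(a)+2N \bmod 4$ if $b$ is odd.
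In the first case, \eqref{chi} gives $\chi_i = (-1)^N$.
In the second case $p_i = \#\{k \;|\; a_k < a,\ b_k \text{ even}\}$, so \eqref{chi} and \eqref{ep2} give
\[
\chi_i = (-1)^{p_i+N}s(a) = \ep(a)(-1)^{|X_a|-N}.
\]
Here $m(a,1) > 0$ by Lemma \ref{local} (2), since column $a$ carries a row.
So $\ep(a)$ is the sign of Definition \ref{d.main}, and the formula follows.
\end{proof}

\section{Representations of Arthur type}\label{s.app}

\subsection{The criterion}
\begin{proof}[Proof of Theorem \ref{main2}]
As explained in the introduction, we only need to compare (1) and (3).

Assume (3). For inner vertices $v$, put
\[
r(v) = \delta(v)+x(v\up)+x(v\dn)-x(v\lf)-x(v\rt).
\]
By \eqref{greedy}, we have $r(v) \geq 0$ and $x(v\dn) \geq \max\{0,-\delta(v)\}$.
Let $\psi$ have the multiplicities $r$.
Since $x(a,0) = 0$, the identity \eqref{ring} holds with $x$ in place of $\xi$.
So $\psi$ has the same dimension and determinant as $\phi$, and it is an $A$-parameter of good parity for $G_n$.
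By Lemma \ref{wave} its function $\xi$ is $x$.
Hence $\pi \in \Pi_\psi$ by Theorem \ref{main1}.

Conversely, let $\pi \in \Pi_\psi$.
Then $\psi$ is of good parity.
Otherwise $\pi$ would be induced from a Speh representation which is not of good parity (\cite[Theorem 2.5]{At1}),
and this is excluded by (F3).
Let $X = \xi$ be the set in the corresponding reduced diagram.
We prove by descending induction on $c$ that
\[
x(a,c) \leq X(a,c),
\qquad \text{and} \qquad
x(a,c) = 1 \implies x(a\pm1,c+1) = X(a\pm1,c+1).
\]
Write $(a,c) = v\dn$. We may assume that $x(v\dn) \geq 1$.

If $\delta(v) < 0$, then Lemma \ref{local} (1) gives $\delta(v) = -1$, $X(v\dn) = 1$, and $X = 0$ at $v\up$, $v\lf$, $v\rt$.
By induction $x$ vanishes at these three points, so $x(v\dn) = 1$ and both claims hold.

If $\delta(v) \geq 0$, then $x(v\dn) = x(v\lf)+x(v\rt)-x(v\up)-\delta(v)$.
So one of $x(v\lf)$ and $x(v\rt)$ equals $1$, and hence $x(v\up) = X(v\up)$ by induction.
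Since $r(v) \geq 0$, we get
\begin{align*}
1 \geq X(v\dn) &\geq X(v\lf)+X(v\rt)-X(v\up)-\delta(v) \\
&= x(v\dn)+(X-x)(v\lf)+(X-x)(v\rt).
\end{align*}
The last two terms are non-negative, so both claims follow.

Thus $x \leq \xi \leq \omega$. This proves (3) and the last assertion of the theorem.
\end{proof}

\subsection{Consequences}
\begin{cor}
Let $\psi$ and $\psi'$ be $A$-parameters of good parity for $G_n$.
\begin{enumerate}
\item
For any $L$-parameter $\phi$, the set $\{\ep \;|\; \pi(\phi,\ep) \in \Pi_\psi\}$ is either empty or a coset of the following group.
It consists of the characters $\ep_0$ such that, for every $\rho$,
we have $\ep_0(a-1) = \ep_0(a+1)$ whenever $\xi(a,c) = 1$ for some odd $c$.
\item
If $\Pi_\psi \cap \Pi_{\psi'} \neq \emptyset$, then for each $\rho$ the $\rho$-part of $\psi-\psi'$ is equal to
$(S_2 \boxtimes S_1 - S_1 \boxtimes S_2) \otimes Z$,
where $Z$ is a virtual representation all of whose multiplicities are $0$ or $\pm1$.
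\end{enumerate}
\end{cor}
\begin{proof}
In Theorem \ref{main1}, the function $\xi$ depends only on $\phi$ and $\psi$.
The character $\ep$ enters only through the conditions $\omega(a,c) = 1$ with $c$ odd and $\xi(a,c) = 1$.
This gives (1).
For (2), subtract the identities \eqref{ring} for $\psi$ and $\psi'$.
\end{proof}

Part (2) sharpens M{\oe}glin's result \cite{M1} that $\psi$ and $\psi'$ agree on the diagonal $\SL_2(\C)$.

\subsection{Examples}
Let $\rho$ be trivial and omit it from the notation.
We write $\pi(y_1^{\ep_1},\dots,y_k^{\ep_k})$ for the tempered representation with summands $S_{2y_j+1}$ and signs $\ep_j$.
We write $L(\dots)$ for the representation with the indicated Langlands data.

\begin{ex}
Let $\psi = S_1 \boxtimes S_6 + S_1 \boxtimes S_2 + S_4 \boxtimes S_1$, a parameter for $\SO_{13}(F)$.
Its packet is computed by derivatives in \cite[Example 3.8]{At1}.
The four members, and the sets $X$ where $\xi = 1$, are as follows.
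\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
\pi & X \\ \hline
L(|\cdot|^{-\frac52},|\cdot|^{-\frac32},|\cdot|^{-\frac12},|\cdot|^{-\frac12};\pi(\tfrac32^+)) & \emptyset \\
L(|\cdot|^{-\frac52},|\cdot|^{-\frac32},|\cdot|^{-\frac12};\pi(\tfrac12^+,\tfrac32^+)) & \{(1,1)\} \\
L(|\cdot|^{-\frac52},\Delta[-\tfrac12,-\tfrac32];\pi(\tfrac12^-,\tfrac32^-)) & \{(1,3)\} \\
\pi(\tfrac12^-,\tfrac32^+,\tfrac52^-) & \{(1,1),(1,5),(2,4),(3,3),(4,2),(5,1)\}
\end{array}
\]
In the second line, the condition $\omega(1,1) = 1$ forces $\ep(2) = +1$, because $m(1,2) = 1$.
In the third line, the condition $\omega(1,3) = 1$ forces $\ep(2) = -1$, because $m(1,4) = 0$.
\end{ex}

\begin{ex}
Let $\psi = S_4 \boxtimes S_6 + S_3 \boxtimes S_3$, a parameter for $\Sp_{32}(F)$, and let
\[
\pi = L(\Delta[-1,-2],\Delta[0,-4],\Delta[0,-1];\pi(1^-,2^+,3^-)).
\]
Here $\delta = 1$ at $(2,4)$, $(5,5)$, $(3,1)$, $(5,1)$, $(7,1)$, $\delta(5,3) = -1$, and $\delta = 0$ elsewhere.
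The function $\xi$ is the characteristic function of $\{(4,5),(3,4),(5,2),(4,1),(6,1)\}$.
We have $\omega = 1$ on this set, and it contains the cell below $(5,3)$.
So $\pi \in \Pi_\psi$.
The character takes the value $(-1)^2 = 1$ on $S_4 \boxtimes S_6$, and the value $-\ep(3) = 1$ on $S_3 \boxtimes S_3$.
This agrees with \cite[Example 3.9]{At1}.
\end{ex}

\begin{ex}
For $\pi = L(\Delta[\frac12,-\frac52],|\cdot|^{-\frac12};\pi(\frac12^-,\frac12^-))$ we have $\delta(4,1) = -1$.
Hence $x(4,0) \geq 1 > \omega(4,0)$.
So $\pi$ is not of Arthur type, as noted in \cite[Example 6.3]{At1}, and it is not unitary.
\end{ex}

\end{document}
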